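\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.05in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\pa}{\partial}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[3D Couette flow with one-directional dissipation]{Stability of Couette flow for the 3D Navier--Stokes equations with dissipation in only one direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global regularity and asymptotic stability near the Couette flow $(y,0,0)$ for the incompressible Navier--Stokes equations on $\R^3$ when the only dissipation is $\nu\pa_{yy}$. The perturbation is localized, has finite Sobolev regularity, and has size $\nu^\beta$ for any $\beta>\frac23$. No symmetry is assumed. The shear and the viscosity produce no smoothing in the spanwise direction, so the problem is quasilinear. We also show that the stability estimate fails for every $\beta<\frac23$. As a consequence, for any fixed viscosity, arbitrarily large smooth localized perturbations of a sufficiently strong Couette flow generate global smooth solutions.
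\end{abstract}

\maketitle

\section{Introduction}

Anisotropic viscosity arises in the modeling of geophysical flows and thin layers, where diffusion across the layer can dominate diffusion along it. The most degenerate such model in three dimensions is
\begin{equation}\label{NS}
\pa_tU+U\cdot\nabla U+\nabla P=\nu\pa_{yy}U,\qquad \nabla\cdot U=0,\qquad (x,y,z)\in\R^3 .
\end{equation}
With dissipation in two directions, small data generate global solutions \cite{CDGG,Pa}. With no dissipation, smooth solutions can blow up \cite{Op,Zh,ABC}. For the intermediate system \eqref{NS}, Paicu and Zhang \cite{PZ} obtained global small solutions in a domain that is bounded in the dissipative direction, where a Poincar\'e inequality is available. Lin, Wu and Zhu \cite{LWZ} singled out the global problem on $\R^3$ as open. They showed that it can be solved when the fluid is coupled to a magnetic field that diffuses in two directions and is close to a nonzero constant. Even on $\R^2$, the recent stability theorem of Paicu and Zhu \cite{PZhu} for one-directional viscosity uses a reflection symmetry.

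This paper asks whether a background shear alone gives a global theory for \eqref{NS}, without walls, symmetry or a second field. The Couette flow $(y,0,0)$ is a steady solution, and the perturbation $u=U-(y,0,0)$ satisfies
\begin{equation}\label{pert}
\begin{cases}
\pa_tu+y\pa_xu+u_2e_1+u\cdot\nabla u+\nabla P=\nu\pa_{yy}u,\\
\nabla\cdot u=0,\qquad u|_{t=0}=u^{(0)}.
\end{cases}
\end{equation}

In two dimensions the corresponding question was answered by Deng, Wu and Zhang \cite{DWZ} on $\mathbb T\times\R$; see also \cite{LWZh} for magnetohydrodynamics. There the operator $y\pa_x-\nu\pa_{yy}$ satisfies H\"ormander's condition \cite{Ho} and regularizes in every direction. On $\R^3$ this is no longer true, since no bracket produces $\pa_z$. In addition, the term $u_2e_1$ now causes algebraic growth of $u_1$, known as lift-up.

The nonlinear stability results known to us for the unforced three-dimensional Navier--Stokes equations near Couette flow all use the full Laplacian. On $\mathbb T\times\R\times\mathbb T$, Bedrossian, Germain and Masmoudi treated Gevrey perturbations of size $\nu$ \cite{BGM2} and Sobolev perturbations of size $\nu^{3/2}$ \cite{BGM1}. They also followed Gevrey perturbations of size $\nu^{2/3+}$ over a long finite time \cite{BGM2}. Wei and Zhang \cite{WZ} reached the size $\nu$ in $H^2$. The same size was obtained in a channel \cite{CWZ} and on $\mathbb T\times\R^2$ \cite{CYY}. Whole-space problems, in which localization in $x$ replaces periodicity, have been studied for the fully viscous planar flow \cite{AB,LLZ} and for the Keller--Segel equation in a prescribed Couette flow \cite{DSW}.

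\subsection{Results}
We give a linear estimate, a nonlinear stability theorem, and an example showing that the exponent in that theorem cannot be lowered. Except in Corollary \ref{large}, $0<\nu\le1$.

We normalize the Fourier transform so that $\widehat{vw}=\hat v*\hat w$. For $\xi=(k,\eta,l)\in\R^3$ put
\[
p=p(t)=\eta-kt,\qquad \xi_t=(k,p,l),\qquad K=(k^2+l^2)^{1/2},\qquad f(t,\xi)=\hat u(t,\xi_t).
\]
The null set $\{K=0\}$ is always discarded. In these variables \eqref{pert} reads
\begin{equation}\label{feq}
\pa_tf+\nu p^2f=-f_2e_1+\frac{2kf_2}{|\xi_t|^2}\,\xi_t+\PP_tG(f,f),\qquad \xi_t\cdot f=0,
\end{equation}
where
\[
G(f,\tilde f)=-i\big(k\,f_1*\tilde f+p\,f_2*\tilde f+l\,f_3*\tilde f\big),\qquad
\PP_tG=G-\frac{\xi_t\cdot G}{|\xi_t|^2}\,\xi_t .
\]
For fixed $\xi$, let $S(t,s)$ be the solution operator of \eqref{feq} with $G=0$, and let
\[
D(t,s)=\exp\Big(-\nu\int_s^tp(s')^2\,ds'\Big).
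\]
The three components of the velocity behave differently. We measure $F\in\mathbb C^3$ by
\[
[F]^\flat_t=w_1|F_1|+|\xi_t||F_2|+w_3|F_3|,\qquad
[F]^\sharp_t=[F]^\flat_t+\frac{|\xi_t|^2}{K}|F_2|,
\]
with
\[
w_1=|k|+\frac{|\xi|}{1+t},\qquad w_3=K+\frac{|\xi|}{1+t}.
\]

\begin{prop}\label{lin}
There is an absolute constant $C$ such that, for $0\le s\le t$ and $\xi_s\cdot F=0$,
\[
[S(t,s)F]^\sharp_t\le C\,D(t,s)\,[F]^\sharp_s .
\]
If $kp(s)\le0$, the same inequality holds with $\flat$ in place of $\sharp$.
\end{prop}

The main result is the following.

\begin{thm}\label{main}
For every $\beta>\frac23$ there are an integer $N$ and constants $c,C>0$, independent of $\nu$, with the following property. If $u^{(0)}$ is divergence free and
\[
\varepsilon:=\|u^{(0)}\|_{W^{N+4,1}(\R^3)}\le c\,\nu^\beta,
\]
then \eqref{pert} has a unique global solution $u\in C([0,\infty);H^{N+2})$. For all $t\ge0$,
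\begin{align}
\|\Delta u_2\|_{L^2}+\|\pa_xu\|_{L^2}+\|\pa_zu_3\|_{L^2}
&\le \frac{C\varepsilon}{(1+\nu t^3)^{1/4}(1+\nu t)^{1/4}},\label{dec1}\\
\|u_1\|_{L^\infty}+(1+t)\|u_2\|_{L^\infty}+(1+\nu^{1/3}t)\|u_3\|_{L^\infty}
&\le \frac{C\varepsilon\log^2(2+\nu^{-1/3}+t)}{(1+\nu t)^{1/2}}.\label{dec2}
\end{align}
Any higher Sobolev regularity of $u^{(0)}$ persists for all time.
\end{thm}

Above the size $\nu^{2/3}$ the nonlinearity amplifies $\Delta u_2$.

\begin{thm}\label{sharp}
Let $\psi=e^{-x^2-y^2-z^2}$ and $\phi=(-\pa_z\psi,0,\pa_x\psi)$. There are $c,\theta,\nu_0\in(0,1)$ such that, for $\nu\le\nu_0$ and $0<\varepsilon\le\nu^{1/2}$, the solution of \eqref{pert} with $u^{(0)}=\varepsilon\phi$ is smooth on $[0,\nu^{-1/3}]$ and
\[
\|\Delta u_2(\theta\nu^{-1/3})\|_{L^2}\ge c\,\varepsilon^2\nu^{-2/3}.
\]
In particular, if $\beta<\frac23$, the statement of Theorem \ref{main} is false for every choice of $N,c,C$.
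\end{thm}

Since $\frac23<1$, Theorem \ref{main} is also a large data result. If $\widetilde U$ solves \eqref{NS} with viscosity $\nu/\alpha$, then $U(t)=\alpha\widetilde U(\alpha t)$ solves it with viscosity $\nu$. This gives the following statement.

\begin{coro}\label{large}
Fix $\beta\in(\frac23,1)$, and let $N,c$ be as in Theorem \ref{main}. Let $\nu>0$, and let $u^{(0)}\in W^{N+4,1}(\R^3)$ be divergence free and of arbitrary size. If
\[
\alpha\ge\nu\qquad\text{and}\qquad c\,\nu^\beta\alpha^{1-\beta}\ge\|u^{(0)}\|_{W^{N+4,1}},
\]
then \eqref{NS} has a global classical solution with initial value $(\alpha y,0,0)+u^{(0)}$, and
$\|U(t)-(\alpha y,0,0)\|_{L^\infty}\to0$ as $t\to\infty$.
\end{coro}

\begin{rem}
Theorem \ref{main} holds with the same constants if $\nu_1\pa_{xx}u+\nu_3\pa_{zz}u$ is added to the right side of \eqref{pert}, for any $\nu_1,\nu_3\ge0$. These terms multiply $S(t,s)$ by a factor at most one and have a favorable sign in Proposition \ref{energy}.
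\end{rem}

\begin{rem}
The shear is essential in our proof, and we make no claim about \eqref{NS} near the state of rest. We do not treat the endpoint $\beta=\frac23$ or optimize $N$. Theorem \ref{sharp} concerns the estimate \eqref{dec1} and does not assert a loss of regularity.
\end{rem}

\subsection{Sketch of the proof}
We couple a decaying low norm to a slowly growing high norm, as is customary for quasilinear waves \cite{Kl}. Let $T=\nu^{-1/3}$ and $\tau=T+t$.

The low norm is a pointwise bound on $[f]^\sharp_t$. Pointwise Fourier bounds play a similar role for Landau damping on the whole space \cite{BMM}. Enhanced dissipation confines $f$ to $|k|\lesssim(T/\tau)^{3/2}$, and the small measure of this set gives decay. The bilinear estimate loses one horizontal derivative. For data of size $\nu^{2/3+}$ this loss is acceptable up to the frequency $K\approx T\tau^\delta$, with $\delta>0$ small.

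To control larger frequencies we prove
\begin{equation}\label{goal}
\big\|(1+K/T)^Nf(t)\big\|_{L^2}\le C_N\,\varepsilon\,\tau^{16},
\end{equation}
where the power of $\tau$ does not depend on $N$. This is the main difficulty. The usual energy estimate grows exponentially because of $u_2e_1$, while Duhamel's formula loses a $z$-derivative that cannot be recovered.

We estimate $(f_1/\tau,f_2,f_3)$. This reduces the lift-up term to a rate $1/\tau$, but the pressure still contributes a rate $2|k|/|\xi_t|$. We remove it with a Fourier weight that decreases along the shear, and handle the transport term by commuting the weight with it. That combination is the one used in \cite{DWZ} to compensate for missing horizontal dissipation; for related weights see \cite{Al,BGM1}. The weight in \cite{DWZ} is bounded. Here the time integral of $|k|/|\xi_t|$ diverges, so we construct a weight that ranges between two fixed powers of $\tau$. It varies so slowly in frequency that its commutator with $u_3\pa_z$ loses no derivative.

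Section \ref{sec2} proves Proposition \ref{lin}. Theorem \ref{main} is proved in Section \ref{sec3} and Theorem \ref{sharp} in Section \ref{sec4}. Constants implicit in $\lesssim$ and $\approx$ never depend on $\nu$, $t$ or the frequencies.

\section{Proof of Proposition \ref{lin}}\label{sec2}

The proof rests on the classical fact that the linearized flow only transports and diffuses $\Delta u_2$. We often use
\begin{equation}\label{shift}
\big||\xi|-|\xi_s|\big|\le t|k|\qquad(0\le s\le t).
\end{equation}

\begin{proof}[Proof of Proposition \ref{lin}]
Write $S(t,s)F=D(t,s)v(t)$. Then
\[
\pa_tv_1=\Big(\frac{2k^2}{|\xi_t|^2}-1\Big)v_2,\qquad
\pa_t\big(|\xi_t|^2v_2\big)=0,\qquad
\pa_tv_3=\frac{2kl}{|\xi_t|^2}v_2 .
\]
With $q=|\xi_s|^2|F_2|$ and $J=\int_s^t|\xi_{s'}|^{-2}ds'$ we obtain
\[
|v_1|\le|F_1|+qJ,\qquad |\xi_t|^2|v_2|=q,\qquad |v_3|\le|F_3|+\min\Big(1,\frac{2|k|}K\Big)qJ .
\]
The weights $w_1,w_3$ decrease in time, and $w_3\min(1,2|k|/K)\le2w_1$. Hence
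\begin{equation}\label{v13}
w_1(t)|v_1|+w_3(t)|v_3|\le[F]_s^\flat+3q\,w_1(t)J .
\end{equation}
By \eqref{shift},
\[
w_1(t)J\le2|k|J+\frac1{1+t}\int_s^t\frac{ds'}{|\xi_{s'}|}\le\frac{2\pi+1}{K}.
\]
Since $q/K\le[F]_s^\sharp$ and $|\xi_t||v_2|\le q/K$, the first assertion follows.

If $kp(s)\le0$, then $|\xi_{s'}|^2\ge|\xi_s|^2+k^2(s'-s)^2$ for $s'\ge s$. The same computation gives $w_1(t)J\lesssim1/|\xi_s|$, and also $|\xi_t||v_2|\le q/|\xi_s|\le[F]^\flat_s$. Together with \eqref{v13} this proves the second assertion.
\end{proof}

For source terms $G\in\mathbb C^3$ we use the quantity
\[
H_t(G)=\Big(\frac{|k|}K+\frac1{1+t}\Big)|G_1|+|G_2|+|G_3| .
\]

\begin{lem}\label{src}
For $0\le s\le t$ and $G\in\mathbb C^3$,
\[
[S(t,s)\PP_sG]^\sharp_t\lesssim D(t,s)\,|\xi_s|\,H_s(G),\qquad
[S(t,s)\PP_sG]^\flat_t\lesssim D(t,s)\,|\xi|\,H_s(G).
\]
\end{lem}

\begin{proof}
We work at time $s$ and write $H=H_s(G)$ and $b=\min(|\xi|,|\xi_s|)\ge K$. Since $|\xi_s\cdot G|\le|\xi_s|H$, we have $|(\PP_sG)_i|\le|G_i|+H$. Moreover,
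\begin{equation}\label{P2}
|\xi_s|^2(\PP_sG)_2=K^2G_2-p\,(kG_1+lG_3)=O(K|\xi_s|H).
\end{equation}
By \eqref{shift}, $w_1\lesssim b\,(|k|/K+1/(1+s))$ and $w_1\le w_3\lesssim b$. Therefore
\[
[\PP_sG]^\flat_s\lesssim bH,\qquad [\PP_sG]^\sharp_s\lesssim|\xi_s|H .
\]
Proposition \ref{lin} gives the first inequality, and the second when $kp(s)\le0$. If $kp(s)>0$, then $|p(s)|\le|\eta|$. In that case $|\xi_s|\le|\xi|$, and the second inequality follows from the first.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec3}

The proof is a bootstrap argument for a pointwise bound on $[f]_t^\sharp$. We first introduce the weights and prove a bilinear estimate. We then prove \eqref{goal} and combine the two.

The local theory is standard. In the coordinates $(x-ty,y,z)$ the unbounded coefficient in \eqref{pert} disappears. By \eqref{feq}, the remaining linear terms are a dissipative term and a bounded Fourier multiplier. The energy method of \cite[Chapter 3]{MB} therefore applies. For divergence-free data in $H^r$, with $r\ge3$ an integer, it gives a unique maximal solution $u\in C([0,t^*);H^r)$, and
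\[
\frac d{dt}\|u\|_{H^r}^2\le C_r\big(1+\|\nabla u\|_{L^\infty}\big)\|u\|_{H^r}^2 .
\]
Thus $t^*<\infty$ is possible only if $\int_0^{t^*}\|\nabla u\|_{L^\infty}dt=\infty$.

\subsection{Weights}
Set
\[
T=\nu^{-1/3},\qquad \tau=T+t,\qquad \kappa=(T/\tau)^{3/2},\qquad \mu=(1+\nu t)^{-1/2},\qquad L=\log^2(2+\tau).
\]
Since $T\ge1$,
\begin{equation}\label{scales}
\begin{gathered}
\nu\kappa^2\tau^3=1,\qquad \kappa\tau\le T,\qquad \frac1{1+t}\le\kappa^{2/3}=\frac T\tau,\\
\mu\approx(1+\nu\tau)^{-1/2},\qquad \tau^{-1/2}\le\mu\lesssim\kappa(1+t).
\end{gathered}
\end{equation}
For the last inequality, note that $\kappa\approx1$ if $t\le T$, and $\kappa(1+t)\approx(\nu\tau)^{-1/2}$ if $t\ge T$. Define
\[
n=n(t,\xi)=\Big(1+\frac{k^2}{\kappa^2}+\frac{\eta^2}{\mu^2}+l^2\Big)^{1/2},\qquad \rho=\rho(t,l)=1+(\kappa+|l|)^{-1/3},
\]
\[
A=n^{-m},\qquad B=\rho A .
\]
Here $m=j+8$, where $j$ is the absolute constant in Lemma \ref{mult} below. The factor $\rho$ leaves room for the nonlinear growth of nearly two-dimensional modes. Given $\beta>\frac23$, we fix $\delta$ and an integer $N$ with
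\begin{equation}\label{param}
\delta=\min\Big(\frac18,\frac\beta2-\frac13\Big),\qquad N\ge m+2+\frac{36+3m}{\delta}.
\end{equation}
Implicit constants may depend on $\delta$ and $N$. By \eqref{scales},
\begin{equation}\label{size}
\chi:=|k|+\frac{|p|}{1+t}\lesssim\kappa n,\qquad \tau|k|+|\xi_t|\lesssim Tn .
\end{equation}

\begin{lem}\label{damp}
For $0\le s\le t$,
\[
D(t,s)^{1/2}B(s,\xi)\lesssim B(t,\xi),\qquad
\int_0^tD(t,s)^{1/2}\Big(\frac{|k|^{2/3}}T+\nu p(s)^2\Big)ds\lesssim1 .
\]
\end{lem}

\begin{proof}
We have
\[
-\log D(t,s)=\nu(t-s)\Big(p\big(\tfrac{t+s}2\big)^2+\tfrac1{12}k^2(t-s)^2\Big).
\]
This identity and $\pa_sD=\nu p(s)^2D$ give the second inequality.

For the first, note that $\rho$ increases in time. If $\tau(s)\ge\tau(t)/2$, then $n(s,\xi)\approx n(t,\xi)$. Otherwise $t-s\ge\tau(t)/2$, and the identity gives
\[
-\log D(t,s)\gtrsim\nu t\eta^2+\nu k^2\tau(t)^3\ge n(t,\xi)^2-n(s,\xi)^2 .
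\]
In both cases $D^{1/2}n(t,\xi)^m\lesssim n(s,\xi)^m$.
\end{proof}

\subsection{The bilinear estimate}
Time is fixed in this subsection. Put $\Pi=\min(1,\kappa+\chi)$, so that $\kappa\le\Pi\le1$. We have
\[
\frac{\chi}{\chi+|l|}\le\min\Big(1,\frac{\kappa+\chi}{\kappa+|l|}\Big)\le\min(1,\Pi\rho^3).
\]
Since $|k|\le\chi$ and $w_3\gtrsim\chi+|l|$, it follows that
\begin{equation}\label{angle}
\frac{|k|}K\lesssim\Pi^{1/3}\rho,\qquad \frac{\chi}{w_3}\lesssim\Pi^{2/3}\rho^2 .
\end{equation}

\begin{lem}\label{bil}
Suppose that $[f(\xi)]^\flat_t\le aB$ and $[\tilde f(\xi)]^\flat_t\le\tilde aB$ for all $\xi$. Then
\begin{equation}\label{bil1}
H_t\big(G(f,\tilde f)\big)\lesssim a\tilde a\,\mu L\Big(\Pi^{2/3}B+\frac{|k|}KA\Big).
\end{equation}
Furthermore,
\begin{equation}\label{bil2}
\int n^{m-6}\Big(|f_1|+(1+t)|f_2|+\frac\tau T|f_3|\Big)d\xi\lesssim a\mu L,\qquad \|f\|_{L^2}\lesssim a\tau^2 .
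\end{equation}
\end{lem}

\begin{proof}
We may assume $a=\tilde a=1$.

\smallskip\noindent{\bf One-dimensional integrals.} Let
\[
\Phi=\frac1{w_1}+\frac{1+t}{|\xi_t|},\qquad h(l)=\log\Big(2+\frac\tau{|l|}\Big).
\]
For every interval $I$ of length $\kappa$, uniformly in $\eta$,
\begin{equation}\label{kint}
\int_I\Phi\,dk\lesssim h(l),\qquad \int_I\frac{dk}K\lesssim\kappa^{2/3}\rho(l)^2h(l).
\end{equation}
Indeed, $w_1\ge|k|+|l|/\tau$. The second term of $\Phi$ is at most $C(|k-\eta/t|+|l|/t)^{-1}$ for $t\ge1$, and at most $2/K$ for $t\le1$. This gives the first bound. The second integral is bounded by $C\log(1+\kappa/|l|)\lesssim h(l)\,\kappa/(\kappa+|l|)$, and $\kappa/(\kappa+|l|)\le\kappa^{2/3}\rho^2$.

The functions $h$ and $\rho$ are even and decrease in $|l|$. By the rearrangement inequality and $\kappa\ge\tau^{-3/2}$, for every interval $I'$ of length one and every $l_0$,
\begin{equation}\label{lint}
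\int_{I'}h(l)\rho(l_0-l)^3dl\lesssim\int_0^1h(l)\Big(1+\frac1{\kappa+l}\Big)dl\lesssim L .
\end{equation}
Also, with $\langle s\rangle=(1+|s|^2)^{1/2}$,
\begin{equation}\label{tensor}
n^{-6}\le\langle k/\kappa\rangle^{-2}\langle\eta/\mu\rangle^{-2}\langle l\rangle^{-2}.
\end{equation}
Now $|f_1|+(1+t)|f_2|\le\Phi B$ and $|f_3|\le B/K$. Integrating in $k$, then in $\eta$, then in $l$ proves the first bound in \eqref{bil2}. For the second, use $|f|\lesssim(1+t)B/|\xi_t|$, $\rho\lesssim\tau^{1/2}$ and $\int A^2|\xi_t|^{-2}d\xi\lesssim1$.

\smallskip\noindent{\bf Three convolutions.} We claim that
\begin{equation}\label{conv}
\begin{gathered}
I_1:=(\Phi B)*B\lesssim\mu LA,\qquad I_2:=(B/K)*B\lesssim\mu L\kappa^{2/3}B,\\
I_3:=(\Phi B)*(\Pi^{2/3}\rho^2B)\lesssim\mu L\,\Pi^{2/3}B .
\end{gathered}
\end{equation}
Write $\xi=\xi'+\xi''$, where $\xi'$ is the argument of the first factor, and let $n_-=\min(n(\xi'),n(\xi''))$. Then $A(\xi')A(\xi'')\lesssim A(\xi)n_-^{-m}$. By \eqref{size} and the subadditivity of $\chi$, we have both $\Pi(\xi'')\lesssim n(\xi')\Pi(\xi)$ and $\Pi(\xi'')\lesssim\kappa n(\xi'')$. Hence $\Pi(\xi'')\lesssim n_-\Pi(\xi)$.

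After extracting $A(\xi)$, and also $\Pi(\xi)^{2/3}$ in $I_3$, we are left with the decaying factor $n_-^{1-m}\le n(\xi')^{-6}+n(\xi'')^{-6}$. We integrate in $k'$ and $\eta'$ using \eqref{kint} and \eqref{tensor}. This gives a factor $\mu$, a further factor $\kappa^{2/3}$ in $I_2$, and the integral
\[
\int\big(\langle l'\rangle^{-2}+\langle l''\rangle^{-2}\big)\,h(l')\,\rho(l')^{i'}\rho(l'')^{i''}dl' .
\]
Here $(i',i'')$ is $(1,1)$, $(3,1)$, $(1,3)$ for $I_1$, $I_2$, $I_3$. In the first case the product of the powers of $\rho$ is at most $\rho(l')^3+\rho(l'')^3$. In the other two it is at most $C\rho(l)(\rho(l')^3+\rho(l'')^3)$, because $\max(|l'|,|l''|)\ge|l|/2$. Thus \eqref{lint} proves \eqref{conv}.

\smallskip\noindent{\bf The nonlinearity.} Put $F_1=B/w_1$, $F_2=B/|\xi_t|$, $F_3=B/w_3$ and $Q_{ii'}=F_i*F_{i'}$. Since $F_2\lesssim F_3$ and $|l|\le K$,
\[
H_t(G)\lesssim\Big(\frac{|k|}K+\frac1{1+t}\Big)\big(|k|Q_{11}+|p|Q_{12}\big)
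+\Big(|k|+\frac{|l|}{1+t}\Big)Q_{13}+|p|Q_{23}+|l|Q_{33}.
\]
We have $F_1+(1+t)F_2=\Phi B$, $F_3\le B/K$ and, by \eqref{angle},
\[
\Big(|k|+\frac{|\xi_t|}{1+t}\Big)F_1+|p|F_2+|l|F_3\lesssim B,\qquad
\Big(|k|+\frac{|p|}{1+t}\Big)F_3\lesssim\Pi^{2/3}\rho^2B .
\]
Each of $k,p,l$ is linear in $\xi$ and can be distributed over the two factors of a convolution. This yields
\begin{align*}
|k|Q_{11}+|p|Q_{12}&\lesssim I_1,& |k|Q_{13}+|p|Q_{23}&\lesssim I_2+I_3,\\
\frac{|l|}{1+t}Q_{13}&\lesssim I_2+\frac{I_1}{1+t},& |l|Q_{33}&\lesssim I_2 .
\end{align*}
Since $(1+t)^{-1}\le\kappa^{2/3}\le\Pi^{2/3}$, \eqref{bil1} follows from \eqref{conv}.
\end{proof}

\subsection{The multiplier}
Define
\[
R=(T^2+K^2)^{1/2},\qquad Z=(T^2+|\xi_t|^2)^{1/2},\qquad \sigma=\Big(k^2+\frac{Z^2}{\tau^2}\Big)^{1/2},
\]
\[
g=\exp\Big(\operatorname{arcsinh}\frac{kp}{\sigma R}\Big),\qquad M=\Big(\frac RT\Big)^Ng^4,\qquad d=\frac\sigma Z+\nu p^2 .
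\]
Since $|p|\le\tau\sigma$ and $|k|\le R$, we have
\begin{equation}\label{gsize}
(3\tau)^{-1}\le g\le3\tau,\qquad d\ge\max\Big(\frac1\tau,\frac{|k|}Z\Big)+\nu p^2 .
\end{equation}

\begin{lem}\label{mult}
At fixed $\xi$,
\begin{equation}\label{Mt}
\pa_t\log M\le-\frac{4\sigma}Z+\frac{10}\tau .
\end{equation}
Moreover, there is an absolute integer $j\ge1$, independent of $N$, such that the following holds. Let $\xi=\xi'+\zeta$, and let a prime denote evaluation at $\xi'$. Then
\begin{equation}\label{dtemp}
n(\zeta)^{-2}d'\lesssim d(\xi)\lesssim n(\zeta)^2d' .
\end{equation}
If $K(\zeta)\le2K'$, then
\begin{align}
M(\xi)&\lesssim n(\zeta)^jM',\label{Mtemp}\\
|M(\xi)-M'|&\lesssim n(\zeta)^jM'\Big(\frac{\kappa}{|k'|+R'/\tau}+\frac T{Z'}+\frac1{R'}\Big).\label{Mcomm}
\end{align}
\end{lem}

\begin{proof}
Let $\Sigma=(\sigma^2R^2+k^2p^2)^{1/2}$. Then $|k|Z\le\Sigma\le\sigma Z$, and for any derivative $\pa$,
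\begin{equation}\label{dg}
\pa\log g=\frac{p\,\pa k+k\,\pa p}{\Sigma}-\frac{kp}\Sigma\Big(\frac{\pa\sigma}\sigma+\frac{\pa R}R\Big).
\end{equation}
At fixed $\xi$ we have $\pa_tp=-k$ and $\sigma\pa_t\sigma=-kp/\tau^2-Z^2/\tau^3$, so $|\pa_t\sigma|\le3\sigma/(2\tau)$. Also
\[
\frac{k^2}\Sigma\ge\frac{k^2}{\sigma Z}=\frac\sigma Z-\frac Z{\tau^2\sigma}\ge\frac\sigma Z-\frac1\tau .
\]
Thus $\pa_t\log g\le-\sigma/Z+5/(2\tau)$, which is \eqref{Mt}.

Now fix $t$ and use $(k,p,l)$ as coordinates. Each of
\[
R,\qquad Z,\qquad \tau\sigma,\qquad \tau|k|+R
\]
is at least $T$. By \eqref{size}, each changes by $O(Tn(\zeta))$ under translation by $\theta\zeta$, $|\theta|\le1$. Hence each changes by a factor at most $Cn(\zeta)$. In addition, $\nu p(\zeta)^2\lesssim\nu\kappa^2\tau^2n(\zeta)^2=n(\zeta)^2/\tau$. This proves \eqref{dtemp}.

We have $|p|/\Sigma\le\min(1/|k|,\tau/R)$, $|\pa_k\sigma|\lesssim1$ and $|\pa_p\sigma|+|\pa_l\sigma|\lesssim1/\tau$. So \eqref{dg} gives, with absolute constants,
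\begin{equation}\label{grad}
|\pa_k\log g|\lesssim\frac1{|k|+R/\tau},\qquad |\pa_p\log g|\lesssim\frac1Z,\qquad |\pa_l\log g|\lesssim\frac1R .
\end{equation}
Up to constants, these three bounds are at most $(|k|+T/\tau)^{-1}$, $(|p|+T)^{-1}$ and $(|l|+T)^{-1}$. Changing one coordinate at a time and using \eqref{size}, we find
\[
|\log g(\xi'+\theta\zeta)-\log g(\xi')|\le C\log(2n(\zeta))\qquad(0\le\theta\le1),
\]
with $C$ absolute. If $K(\zeta)\le2K'$, then $R(\xi'+\theta\zeta)\le3R'$. Hence $M\lesssim n(\zeta)^{4C}M'$ on the whole segment from $\xi'$ to $\xi$, which gives \eqref{Mtemp}. The bounds \eqref{grad} also hold for $\log M$, with constants depending on $N$. The mean value theorem and \eqref{size} give \eqref{Mcomm} for any $j\ge4C+2$.
\end{proof}

\subsection{The high-order estimate}

\begin{prop}\label{energy}
There is $c_1=c_1(\beta)>0$ with the following property. Let $u\in C([0,t_1);H^{N+2})$ solve \eqref{pert}, and suppose that
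\begin{equation}\label{ansatz}
\|u^{(0)}\|_{W^{N+4,1}}\le a\le c_1\nu^\beta,\qquad [f(t,\xi)]^\sharp_t\le aB(t,\xi)\quad\text{for all }\xi\text{ and }t<t_1 .
\end{equation}
Then $\|(R/T)^Nf(t)\|_{L^2}\lesssim a\tau^{16}$ for $t<t_1$.
\end{prop}

\begin{proof}
Set
\[
V=\Big(\frac{f_1}\tau,f_2,f_3\Big),\qquad W=|f_1|+\frac\tau T\big(|f_2|+|f_3|\big),
\]
\[
E=\int M^2|V|^2d\xi,\qquad \mathcal D=\int d\,M^2|V|^2d\xi .
\]
The regularity of $u$ justifies the computations below. By \eqref{bil2}, \eqref{scales} and $\mu L\lesssim\nu^{-\delta}$,
\begin{equation}\label{small}
\gamma:=T^2\|n^{j+2}W\|_{L^1}\lesssim a\nu^{-2/3-\delta}\le c_1 .
\end{equation}
By the definitions and \eqref{size}, for any two frequencies $\zeta,\xi'$,
\begin{equation}\label{VW}
|V|\le\frac T\tau W,\qquad |\zeta_t\cdot f(\xi')|\lesssim Tn(\zeta)|V(\xi')| .
\end{equation}

\smallskip\noindent{\bf Linear terms.} For $G=0$, equation \eqref{feq} gives
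\[
(\pa_t+\nu p^2)V_1=-\frac{V_1}\tau+\frac1\tau\Big(\frac{2k^2}{|\xi_t|^2}-1\Big)V_2,\qquad
(\pa_t+\nu p^2)(V_2,V_3)=\frac{2kV_2}{|\xi_t|^2}(p,l).
\]
The right sides contribute at most $(1/\tau+2|k|/|\xi_t|)|V|^2$ to $\frac12\pa_t|V|^2$. If $|\xi_t|\ge T$, then $2|k|/|\xi_t|\le3\sigma/Z$. If $|\xi_t|<T$, then $M\lesssim\tau^4$. Hence \eqref{Mt} yields
\begin{equation}\label{en}
\frac12E'+\mathcal D\le\frac{11}\tau E+C\tau^8\|f\|_{L^2}^2+|J_1|+|J_2| .
\end{equation}
Here $J_1$ is the contribution of $G=G(f,f)$, and $J_2$ is that of $\PP_tG-G$.

\smallskip\noindent{\bf Estimate of $J_1$.} Write $\xi=\xi'+\zeta$. Since $\zeta_t\cdot f(\zeta)=0$,
\[
J_1=\iint M(\xi)^2\,\Theta(\xi,\xi')\,d\xi\,d\xi',\qquad
\Theta(\xi,\xi')=\operatorname{Re}\Big(-i\big(\xi'_t\cdot f(\zeta)\big)\,V(\xi')\cdot\overline{V(\xi)}\Big).
\]
Incompressibility and $f(-\zeta)=\overline{f(\zeta)}$ show that $\Theta(\xi',\xi)=-\Theta(\xi,\xi')$. The set
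\[
\Omega=\big\{(\xi,\xi'):K(\zeta)\le\min(K(\xi),K')\big\}
\]
is symmetric in $\xi$ and $\xi'$. On $\Omega$ we may therefore replace $M(\xi)^2$ by $M(\xi)(M(\xi)-M')$.

Let $\Gamma$ denote the last factor in \eqref{Mcomm}. We claim that
\begin{equation}\label{three}
|k'|\Gamma\lesssim Td',\qquad |l'|\Gamma\lesssim T,\qquad \frac T\tau|p'|\le T^2d' .
\end{equation}
First, $|k'|\Gamma\le\kappa+T|k'|/Z'+|k'|/R'$, and the first two terms are at most $Td'$ by \eqref{gsize}. If $|p'|\le R'$, then $|k'|/R'\lesssim|k'|/Z'\le d'$. If $|p'|>R'$, then $Td'\ge\nu T^3=1\ge|k'|/R'$. Second, $|l'|\Gamma\le\kappa\tau+T+1$. Third, $T^2d'\ge T^2/\tau+p'^2/T\ge2|p'|(T/\tau)^{1/2}$. This proves \eqref{three}.

We use \eqref{Mcomm} for the terms $k'f_1(\zeta)$ and $l'f_3(\zeta)$, and only \eqref{Mtemp} for $p'f_2(\zeta)$. By \eqref{three} and \eqref{dtemp}, on $\Omega$,
\[
|M(\xi)-M'|\,|\xi_t'\cdot f(\zeta)|\lesssim T^2d'M'\,(n^jW)(\zeta)\lesssim T^2\sqrt{d(\xi)d'}\,M'\,(n^{j+1}W)(\zeta).
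\]
Young's inequality bounds the contribution of $\Omega$ by $C\gamma\mathcal D$.

Outside $\Omega$ we have $K'\le2K(\zeta)$. Apply \eqref{Mtemp} and \eqref{VW} with the roles of $\zeta$ and $\xi'$ exchanged:
\[
M(\xi)\,|\xi'_t\cdot f(\zeta)|\,|V(\xi')|\lesssim\frac{T^2}\tau\,(M|V|)(\zeta)\,(n^{j+1}W)(\xi').
\]
This part contributes at most $C\gamma E/\tau\le C\gamma\mathcal D$. Thus $|J_1|\lesssim\gamma\mathcal D$.

\smallskip\noindent{\bf Estimate of $J_2$.} Since $|(k/\tau,p,l)|\le|\xi_t|$,
\[
|J_2|\le\iint M(\xi)^2|V(\xi)|\,\frac{|\xi_t\cdot f(\zeta)|\,|\xi_t\cdot f(\xi')|}{|\xi_t|}\,d\zeta\,d\xi' .
\]
By symmetry we may restrict to $K(\zeta)\le K'$, at the cost of a factor two. Incompressibility gives $\xi_t\cdot f(\xi')=\zeta_t\cdot f(\xi')$. By \eqref{VW}, the fraction is at most
\[
CT\Big(\frac{|k|}{|\xi_t|}+\frac T\tau\Big)(nW)(\zeta)\,|V(\xi')| .
\]
If $|\xi_t|\ge T$, the coefficient here is $O(T^2d(\xi))$. Then \eqref{dtemp}, \eqref{Mtemp} and Young's inequality give a contribution $C\gamma\mathcal D$. If $|\xi_t|<T$, we use $M(\xi)^2\lesssim\tau^8$ and obtain a contribution $C\gamma\tau^8\|f\|_{L^2}^2$.

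\smallskip\noindent{\bf Conclusion.} For $c_1$ small, \eqref{small}, \eqref{en} and \eqref{bil2} give
\[
E'\le\frac{22}\tau E+Ca^2\tau^{12},\qquad E(0)\lesssim a^2T^8 .
\]
Integrating $(\tau^{-22}E)'\lesssim a^2\tau^{-10}$ gives $E\lesssim a^2\tau^{22}$. Finally, $(R/T)^N|f|\lesssim\tau^5M|V|$ by \eqref{gsize}.
\end{proof}

\subsection{The bootstrap argument}
We now bound the source term at every frequency.

\begin{prop}\label{source}
Under the hypotheses of Proposition \ref{energy}, for $t<t_1$,
\[
|\xi_t|\,H_t\big(G(f,f)\big)\lesssim a^2T^2\,\tau^\delta\mu L\,d_0\,B,\qquad d_0:=\frac1\tau+\frac{|k|^{2/3}}T+\nu p^2 .
\]
\end{prop}

\begin{proof}
\noindent{\bf The region $K\le T\tau^\delta+|p|$.} By \eqref{bil1} and \eqref{angle},
\[
|\xi_t|H_t(G)\lesssim a^2\mu L\,\big(\tau^\delta T\,\Pi^{2/3}+|p|\,\Pi^{1/3}+|k|\big)B .
\]
We compare the three terms with
\[
T^2d_0=\frac{T^2}\tau+T|k|^{2/3}+\frac{p^2}T .
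\]
If $t\le T$, then $\Pi^{2/3}\le2T/\tau$. If $t\ge T$, then Young's inequality gives
\[
\Pi^{2/3}\lesssim\frac T\tau+|k|^{2/3}+\Big(\frac T\tau\Big)^{2/3}\Big(\frac{|p|}T\Big)^{2/3}\lesssim\frac T\tau+|k|^{2/3}+\frac{p^2}{T^2}.
\]
In both cases $T\Pi^{2/3}\lesssim T^2d_0$. Next,
\[
|p|\Pi^{1/3}\le\frac{p^2}T+T\Pi^{2/3}\lesssim T^2d_0 .
\]
Finally, if $|k|\le2T\tau^\delta$, then $|k|\lesssim\tau^\delta T|k|^{2/3}$. Otherwise $|p|\ge|k|/2\ge T$ in this region, and $|k|\le2p^2/T$.

\smallskip\noindent{\bf The region $K>T\tau^\delta+|p|$.} Here $|\xi_t|\le2K$ and $|\eta|\le\tau K$, so $n\lesssim\tau^{3/2}K$. Since $R$ is subadditive and $R\ge T$, the Cauchy--Schwarz inequality and Proposition \ref{energy} give
\[
(|f|*|f|)(\xi)\lesssim(K/T)^{-N}\|(R/T)^Nf\|_{L^2}^2\lesssim a^2\tau^{32}(K/T)^{-N}.
\]
Using $K\le\tau(K/T)$, $K/T\ge\tau^\delta$ and \eqref{param}, we obtain
\[
\frac{|\xi_t|H_t(G)}B\lesssim K^2n^m\,(|f|*|f|)\lesssim a^2\tau^{34+5m/2}(K/T)^{m+2-N}\le a^2\tau^{-2}.
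\]
This suffices, because $\tau^{-2}\le\mu d_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $|\hat u^{(0)}|\lesssim\varepsilon\langle\xi\rangle^{-N-4}$, so $u^{(0)}\in H^{N+2}$. Let $u$ be the maximal solution, defined on $[0,t^*)$. Duhamel's formula reads
\begin{equation}\label{duh}
f(t)=S(t,0)\hat u^{(0)}+\int_0^tS(t,s)\PP_sG(f,f)(s)\,ds .
\end{equation}
It defines $f$ at every $\xi$ with $K\ne0$. Since $\hat u^{(0)}=\PP_0\hat u^{(0)}$, Lemmas \ref{src} and \ref{damp} give a constant $C_0\ge1$ such that
\begin{equation}\label{boot}
\frac{[f(t,\xi)]^\sharp_t}{B(t,\xi)}\le C_0\varepsilon+C_0\int_0^tD(t,s)^{1/2}\,\frac{|\xi_s|H_s(G)}{B(s,\xi)}\,ds .
\end{equation}
On compact subintervals of $[0,t^*)$ the integrand is bounded uniformly in $\xi$. Indeed, $\langle\xi\rangle^N(|f|*|f|)$ is bounded there and $N\ge m+2$.

We may assume $\varepsilon>0$. Put $a=2C_0\varepsilon$ and take $c\le c_1/(2C_0)$. By \eqref{boot}, the bound \eqref{ansatz} holds for a short time. Let $t_1\le t^*$ be the largest time for which it holds. Since $2\delta\le\frac14$, the function $\omega=\tau^\delta\mu L\lesssim\tau^{2\delta}(1+\nu\tau)^{-1/2}$ satisfies
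\[
\sup_{s\ge0}\omega(s)+\int_0^\infty\frac{\omega(s)}{\tau(s)}\,ds\lesssim\nu^{-2\delta}.
\]
By Proposition \ref{source} and Lemma \ref{damp}, the times $s<t_1$ contribute to \eqref{boot} at most
\[
Ca^2\nu^{-2/3-2\delta}\le Ca^2\nu^{-\beta}\le a/4,
\]
provided $c$ is small. If $t_1<t^*$, the left side of \eqref{boot} would be at most $\frac34a+O(t-t_1)$ for $t\ge t_1$ close to $t_1$, uniformly in $\xi$. This contradicts the choice of $t_1$. Hence $t_1=t^*$.

By \eqref{size} and \eqref{bil2}, $\|\nabla u\|_{L^\infty}\lesssim aT\mu L$. Therefore $t^*=\infty$, and higher regularity persists. The estimate \eqref{dec2} follows from \eqref{bil2}. Finally,
\[
|\xi_t|^2|f_2|+|k||f|+|l||f_3|\lesssim a\,nB,\qquad \|nB\|_{L^2}^2\lesssim\kappa\mu,
\]
where the last bound uses \eqref{tensor} and $\rho^2\lesssim1+|l|^{-2/3}$. Since $\kappa\approx(1+\nu t^3)^{-1/2}$, this proves \eqref{dec1}.
\end{proof}

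\section{Proof of Theorem \ref{sharp}}\label{sec4}

The data may now be too large for Theorem \ref{main}. We first show that the solution stays close to the linear one in the weaker norm $[\,\cdot\,]^\flat$, using a decreasing radius of analyticity as in \cite{Ch}. We then compute $\Delta u_2$ to leading order.

\begin{proof}[Proof of Theorem \ref{sharp}]
\noindent{\bf Existence on $[0,T]$.} On this interval $\kappa\approx\mu\approx\rho\approx1$, so $A\approx B\approx\langle\xi\rangle^{-m}$. Also $L\approx L_0:=\log^2(2+T)$. Let $\lambda(t)=2-t/T$, and consider the Banach space of measurable functions with norm
\[
\|f\|_Y=\sup_{t\le T,\ K\ne0}e^{\lambda(t)|\xi|}\langle\xi\rangle^m[f(t,\xi)]^\flat_t .
\]
The proof of \eqref{bil1} uses only the moduli of the components, and $e^{\lambda|\xi|}$ is submultiplicative. Hence
\begin{equation}\label{an}
H_t\big(G(f,\tilde f)\big)\lesssim L_0\,e^{-\lambda(t)|\xi|}\langle\xi\rangle^{-m}\|f\|_Y\|\tilde f\|_Y .
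\end{equation}
We have $\int_0^t|\xi|e^{-\lambda(s)|\xi|}ds\le Te^{-\lambda(t)|\xi|}$. By the second inequality of Lemma \ref{src}, the bilinear operator in \eqref{duh} therefore has norm $O(TL_0)$ on $Y$.

Since $\phi_2=0$, the linear solution is $f^{\rm lin}=\varepsilon D(t,0)\hat\phi$, and $\|f^{\rm lin}\|_Y\lesssim\varepsilon$. For small $\nu$ the number $\varepsilon TL_0\le\nu^{1/6}L_0$ is small. Picard iteration then gives a solution of \eqref{duh} with
\begin{equation}\label{close}
\|f\|_Y\lesssim\varepsilon,\qquad \|f-f^{\rm lin}\|_Y\lesssim\varepsilon^2TL_0 .
\end{equation}
The iteration preserves the conditions $\xi_t\cdot f=0$ and $f(-\xi)=\overline{f(\xi)}$. Moreover, $|f|\lesssim(1+t)|\xi_t|^{-1}e^{-|\xi|}$. So $f$ corresponds to a solution of \eqref{pert} that lies in every Sobolev space on $[0,T]$, and this solution is unique.

\smallskip\noindent{\bf Growth of $\Delta u_2$.} Let $G^0=-\widehat{\phi\cdot\nabla\phi}$, so that $G^0_2=0$, and put
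\[
\Lambda(\xi)=k\,(kG^0_1+lG^0_3).
\]
The function
\[
\nabla\cdot(\phi\cdot\nabla\phi)=2(\pa_{xz}\psi)^2-2\,\pa_{xx}\psi\,\pa_{zz}\psi
\]
equals $-8$ at the origin. Thus the continuous function $\Lambda$ is not identically zero. Fix a closed ball $\mathcal B\subset\{k\ne0\}$ on which $|\Lambda|\ge c_0>0$. The estimates below are uniform on $\mathcal B$.

Let $t\le t_0:=\theta T$, where $T^{-1}\le\theta<1$. At every frequency, $|1-D(t,0)|\lesssim\theta^3|\xi|^2$. Since $f_2^{\rm lin}=0$, this gives $G(f^{\rm lin},f^{\rm lin})=\varepsilon^2(G^0+O(\theta^3))$. On $\mathcal B$ we have $|G|\lesssim H_t(G)$, so \eqref{an} and \eqref{close} yield
\[
G(f,f)=\varepsilon^2\big(G^0+O(\theta^3+\varepsilon TL_0^2)\big).
\]
By \eqref{feq} and \eqref{P2}, the function $q=|\xi_t|^2f_2$ satisfies $q(0)=0$ and
\[
\pa_tq+\nu p^2q=K^2G_2+(kt-\eta)(kG_1+lG_3).
\]
Since $D(t_0,s)=1+O(\theta^3)$ on $\mathcal B$, integration gives
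\[
q(t_0,\xi)=\varepsilon^2t_0^2\Big(\frac{\Lambda(\xi)}2+O\Big(\theta^3+\varepsilon TL_0^2+\frac1{\theta T}\Big)\Big).
\]
Choose first $\theta$ and then $\nu_0$ so small that the error term is at most $c_0/4$. By Plancherel's theorem, $\|\Delta u_2(t_0)\|_{L^2}\gtrsim\theta^2\varepsilon^2T^2$, which is the stated lower bound.

Finally, let $\beta<\frac23$, and take $\varepsilon=\nu^{\beta'}$ with $\max(\beta,\frac12)<\beta'<\frac23$. Every Sobolev norm of $\varepsilon\phi$ is $o(\nu^\beta)$ as $\nu\to0$, whereas $\|\Delta u_2(t_0)\|_{L^2}/\varepsilon\to\infty$. Hence \eqref{dec1} fails.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} S. Alinhac, \emph{The null condition for quasilinear wave equations in two space dimensions I}, Invent. Math. 145 (2001).

\bibitem{ABC} L. Alp\"oge, T. Buckmaster and M. P. Coiculescu, \emph{Finite-time singularity formation for the three-dimensional Euler equations}, arXiv:2611.26772.

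\bibitem{AB} R. Arbon and J. Bedrossian, \emph{Quantitative hydrodynamic stability for Couette flow on unbounded domains with Navier boundary conditions}, Comm. Math. Phys. 406 (2025).

\bibitem{BGM1} J. Bedrossian, P. Germain and N. Masmoudi, \emph{On the stability threshold for the 3D Couette flow in Sobolev regularity}, Ann. of Math. 185 (2017).

\bibitem{BGM2} J. Bedrossian, P. Germain and N. Masmoudi, \emph{Dynamics near the subcritical transition of the 3D Couette flow I, II}, Mem. Amer. Math. Soc. 266 (2020) and 279 (2022).

\bibitem{BMM} J. Bedrossian, N. Masmoudi and C. Mouhot, \emph{Landau damping in finite regularity for unconfined systems with screened interactions}, Comm. Pure Appl. Math. 71 (2018).

\bibitem{Ch} J.-Y. Chemin, \emph{Le syst\`eme de Navier--Stokes incompressible soixante dix ans apr\`es Jean Leray}, S\'emin. Congr. 9, Soc. Math. France, 2004.

\bibitem{CDGG} J.-Y. Chemin, B. Desjardins, I. Gallagher and E. Grenier, \emph{Fluids with anisotropic viscosity}, M2AN Math. Model. Numer. Anal. 34 (2000).

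\bibitem{CWZ} Q. Chen, D. Wei and Z. Zhang, \emph{Transition threshold for the 3D Couette flow in a finite channel}, Mem. Amer. Math. Soc. 296 (2024).

\bibitem{CYY} Y. Chen, G. Yang and J. Yu, \emph{Nonlinear stability of 3D Couette flow on $\mathbb T\times\R^2$ under critical transverse low-frequency control}, arXiv:2610.08288.

\bibitem{DSW} S. Deng, B. Shi and W. Wang, \emph{Suppression of blow-up in 3-D Keller--Segel model via Couette flow in whole space}, arXiv:2311.18590.

\bibitem{DWZ} W. Deng, J. Wu and P. Zhang, \emph{Stability of Couette flow for 2D Boussinesq system with vertical dissipation}, J. Funct. Anal. 281 (2021); arXiv:2004.09292.

\bibitem{Ho} L. H\"ormander, \emph{Hypoelliptic second order differential equations}, Acta Math. 119 (1967).

\bibitem{Kl} S. Klainerman, \emph{Global existence for nonlinear wave equations}, Comm. Pure Appl. Math. 33 (1980).

\bibitem{LLZ} H. Li, N. Liu and W. Zhao, \emph{Stability threshold of the two-dimensional Couette flow in the whole plane}, arXiv:2501.10818.

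\bibitem{LWZh} T. Liang, J. Wu and X. Zhai, \emph{Linear growth and nonlinear stability of two-dimensional MHD Couette flow with vertical dissipation}, arXiv:2609.04584.

\bibitem{LWZ} H. Lin, J. Wu and Y. Zhu, \emph{Global solutions to 3D incompressible MHD system with dissipation in only one direction}, arXiv:2210.16434.

\bibitem{MB} A. Majda and A. Bertozzi, \emph{Vorticity and Incompressible Flow}, Cambridge University Press, 2002.

\bibitem{Op} OpenAI, \emph{Finite time blowup for the Euler equation}, preprint, 2026.

\bibitem{Pa} M. Paicu, \emph{\'Equation anisotrope de Navier--Stokes dans des espaces critiques}, Rev. Mat. Iberoam. 21 (2005).

\bibitem{PZ} M. Paicu and P. Zhang, \emph{Global strong solutions to 3-D Navier--Stokes system with strong dissipation in one direction}, arXiv:1812.06260.

\bibitem{PZhu} M. Paicu and N. Zhu, \emph{Stability for the Navier--Stokes and incompressible porous media equations with only vertical dissipation on $\R^2$}, arXiv:2611.23937.

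\bibitem{WZ} D. Wei and Z. Zhang, \emph{Transition threshold for the 3D Couette flow in Sobolev space}, Comm. Pure Appl. Math. 74 (2021).

\bibitem{Zh} F. Zheng, \emph{Finite-time blowup of the Euler equation without forcing}, arXiv:2610.02509.

\end{thebibliography}

\end{document}
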